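# Conservation laws and anyon chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** An anyon chain is usually judged integrable or not by checking whether one three-site operator is conserved. I prove that this test is conclusive for a large class of chains. When the category is braided and the fusion of two anyons is multiplicity-free, a non-degenerate chain either has exactly one local charge of every range, or has only its Hamiltonian. This covers every nearest-neighbour $su(2)_k$ chain of spin $s\ne k/4$. For a generic interaction in any unitary fusion category, I also constrain the non-local currents attached to topological defects: apart from the ordinary charges, they all live on a single strand. As an application, I show that the Haagerup chain has no conservation law of range two or more besides the energy.

## 1 Introduction

The standard test for integrability of a chain $H=\sum_j h_j$ dates from the early days of the quantum inverse scattering method. If $h$ comes from a regular difference-form solution of the Yang-Baxter equation, it obeys Reshetikhin's condition [1]
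$$r\equiv[h_0+h_1,[h_0,h_1]]=X_1-X_0 \tag{1}$$
for some two-site operator $X$. The three-site operator $\sum_j[h_j,h_{j+1}]$ is then conserved, and the boost operator generates further charges [2]. Grabowski and Mathieu conjectured that a chain with no three-site charge is never integrable [3].

Proofs came much later. Shiraishi showed how to exclude charges of all ranges in a specific model [4]. Hokkyo turned this method into a general test, valid under two hypotheses on $h$ [5], and proved that (1) implies infinitely many commuting charges [6]. Shiraishi and Sanatani obtained a complete dichotomy for $SU(2)$-invariant chains [7], and (1) has since been shown to imply the Yang-Baxter equation in a broad setting [8]. This work concerns chains whose Hilbert space is a tensor product. The constrained PXP chain has been treated by an argument specific to it [9].

Anyon chains [10,11] are built from a fusion category, and have no such tensor-product structure. Many integrable ones are known [12,13], and systematic searches rely on the three-site test [13]. A case of particular interest is the Haagerup chain, which appears numerically to be critical with $c\approx2$ [14] but fails the test [15]. As far as I know, nothing so far has excluded a longer charge in any such chain. There are also more possibilities to exclude than in a spin chain. A conserved operator need not respect the topological symmetry, and it can be non-local, like the fractional-spin currents of [16,17].

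The main result of this paper is a proof of the Grabowski-Mathieu conjecture for non-degenerate braided chains with multiplicity-free fusion. Without braiding, I show that any higher charge forces an explicit three-strand relation, which the Haagerup chain violates. For generic $h$, I show that the non-local currents give nothing new beyond range one.

The strategy of examining the two longest parts of a commutator is that of [4,5], and the construction of the tower of charges is that of [6]. The new steps are to invert commutators without a tensor product, to prove the analogues of Hokkyo's two hypotheses, and to do so in the presence of a defect. For generic $h$, the key point is that acting on the outer strands converts $h$ into a Temperley-Lieb generator.

Section 2 sets up the chains, and section 3 defines the currents and charges. The three theorems are derived in section 4. Section 5 applies them to examples, and section 6 lists what remains open.

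## 2 Anyon chains from categories

### 2.1 Manipulating operators on strands

Fix a unitary fusion category $\mathcal C$ and a self-dual simple object $\rho$ of quantum dimension $d>1$. The operators on $n$ strands built from fusion diagrams form the algebra $\mathcal A_n=\mathrm{End}(\rho^{\otimes n})$, with normalised trace $\tau$. I write $x_j$ for $x$ placed with its first strand at position $j$. Closing up the first or last strand and dividing by $d$ gives the partial traces $E_L,E_R:\mathcal A_n\to\mathcal A_{n-1}$. Since $\rho$ is simple, $\mathcal A_1=\mathbb C$.

Let $\eta:1\to\rho\otimes\rho$ be the cup, with $\eta^\dagger\eta=d$. The Temperley-Lieb generator $e=\eta\eta^\dagger$ obeys $e^2=de$ and, for $x\in\mathcal A_n$,
$$E_Le=E_Re=\tfrac1d,\qquad e_0x_1e_0=d\,e_0(E_Lx)_2,\qquad e_{n-1}x_0e_{n-1}=d\,(E_Rx)_0\,e_{n-1}. \tag{2}$$
A factor of $e$ overlapping $x$ on one end strand can be cancelled. For example, $x_1e_0=0$ implies $x=0$, as follows by applying $E_L$.

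Operators can also be multiplied sideways, a standard operation in planar algebras [18]. For $g\in\mathcal A_2$, the *convolution*
$$g\star x=(1\otimes\eta^\dagger\otimes1)(g\otimes x)(1\otimes\eta\otimes1)$$
joins the last strand of $g$ to the first strand of $x$, at both top and bottom. The product $x\star g$ is defined in the same way. Convolution is associative with unit $e$, and $1\star x=d\,(E_Lx)_1$. Since it involves only an outer strand,
$$g\star[y_0,x_1]=[(g\star y)_0,x_1],\qquad [y_0,x_1]\star g=[y_0,(x\star g)_1] \tag{3}$$
for two-strand operators $x,y$.

A quarter turn of the diagrams converts convolution on $\mathcal A_2$ into ordinary multiplication, so $(\mathcal A_2,\star)$ is semisimple. The traceless operators form an ideal $\mathcal T_2$, whose unit is $\bar e=e-1/d$.

### 2.2 Hamiltonians

The Hamiltonian is $H=\sum_jh_j$, with $h\in\mathcal T_2$ Hermitian and non-zero. I use two notions of non-degeneracy.

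- The interaction has **full rank** if $h$ is invertible in $(\mathcal T_2,\star)$. This holds generically, since it holds for $\bar e$.
- The object $\rho$ is **prime** if $[y_0,x_1]\neq0$ for all non-zero $x,y\in\mathcal T_2$.

The chain is **non-degenerate** if at least one of these holds. In that case
$$[h_0,x_1]\ne0\quad\text{and}\quad[x_0,h_1]\neq0\qquad\text{for all non-zero }x\in\mathcal T_2. \tag{4}$$
For prime $\rho$ this is immediate. For full rank, (3) reduces it to the case $h=\bar e$. If $[e_0,x_1]=0$, then (2) gives $d\,x_1e_0=e_0x_1e_0=0$, so $x=0$. The other inequality is the mirror image.

## 3 Conserved currents and charges

### 3.1 Defining the currents

As in [17], a current is the endpoint of a topological defect. I allow the endpoint to extend over any number of strands. A *sector* consists of an object $Z$ of the Drinfeld centre, with unitary half-braiding $c:Z\otimes\rho\to\rho\otimes Z$, and a number $\mu\ne0$. A current on $n$ strands is an element of
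$$\mathcal M_n=\mathrm{Hom}(Z\otimes\rho^{\otimes n},\rho^{\otimes n}).$$
In $q_j$ the $Z$ line runs off to the left, with a factor $\mu c$ at each strand it crosses. Thus $q\in\mathcal M_n$ is regarded as a current on $n+1$ strands through
$$q_0=q\otimes1,\qquad q_1=(1\otimes q)(\mu c\otimes1).$$

The $Z$ line slides over any fusion diagram. To apply $E_L$ or $g\star{}$ to a current, one first moves this line past the first strand using $(\mu c)^{-1}$, and after convolving moves it back. The rules (2) and (3) then hold for currents as well. An element $\beta\in\mathcal M_0$ is a defect ending between two strands, with $\beta_j$ just to the left of strand $j$. Sliding it around a cup gives
$$\beta_2e_0=\mu^2\beta_0e_0. \tag{5}$$

I work on the infinite chain. Write $q\simeq q'$ if $q-q'=y_0-y_1$ for some current $y$, so that the formal sums $\sum_jq_j$ and $\sum_jq'_j$ agree. A current is **conserved** if it obeys the continuity equation
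$$Dq\equiv\sum_j[h_j,q]\simeq0 .$$
A **charge** is a conserved current with $Z=1$ and $\mu=1$.

These sectors include all local operators in the height basis, whether or not they respect the topological symmetry. Such an operator, on an interval large enough that it preserves the outer heights, lies in $\bigoplus_x\mathrm{End}(x\otimes\rho^{\otimes n})$. Bending the $x$ line identifies this space with $\mathcal M_n$ for $Z=\bigoplus_x\bar x\otimes x$. The standard half-braiding of this object [19] replaces the leftmost height by the next one. In this sector $\mu$ specifies the momentum, and $\mathcal M_1$ consists of the functions of two neighbouring heights.

### 3.2 The leading part

Let $\Pi_Lq=(E_Lq)_1$ and $\Pi_Rq=(E_Rq)_0$. For $n\ge2$ these are commuting projections on $\mathcal M_n$. Let $\mathcal T_n$ be their common kernel, in whichever sector is under discussion. The *leading part* of $q\in\mathcal M_n$ is
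$$\langle q\rangle_n=(1-\Pi_L)(1-\Pi_R)q\in\mathcal T_n .$$
By construction, $q\simeq\langle q\rangle_n+q'$ with $q'\in\mathcal M_{n-1}$.

For a current on a longer interval, define $\langle q\rangle_n$ by tracing down to each subinterval of $n$ strands and adding up the leading parts. Enlarging the interval adds only terms that are trivial on an end strand, and these contribute zero. Hence $\langle q\rangle_n$ depends only on the class of $q$ under $\simeq$. The **range** of $q$ is the largest $m\ge2$ with $\langle q\rangle_m\neq0$. If there is none, $q$ is equivalent to a one-strand current.

Two terms in $Dq$ lengthen a current $q\in\mathcal M_n$:
$$Lq=[h_0,q_1],\qquad Rq=[h_{n-1},q_0].$$
For $n\geq2$ they act on different strands, so $LR=RL$. The map $L$ commutes with $\Pi_R$. It obeys $L\Pi_L=0$, and also $\Pi_LL=0$ because $E_Lh=0$. The mirror statements hold for $R$. Both maps therefore commute with taking the leading part, and
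$$\langle Dq\rangle_{n+1}=(L+R)\langle q\rangle_n\qquad(q\in\mathcal M_n,\ n\ge2). \tag{6}$$

Since $Rh=-Lh$, the nested commutators
$$\Lambda_m=L^{m-2}h=[h_0,[h_1,\dots[h_{m-3},h_{m-2}]\dots]]$$
obey $(L+R)\Lambda_m=0$.

## 4 A three-strand relation from conservation laws

Throughout this section the chain is non-degenerate.

### 4.1 Undoing a commutator

Define $K=E_L[h_0,[h_0,e_1]]\in\mathcal A_2$. Writing $x=e\star x$ shows that, in any sector and on any number of strands,
$$E_L[h_0,[h_0,x_1]]=K\star x .$$
Taking $x=1$ shows that $K\in\mathcal T_2$. For non-zero $x\in\mathcal T_2\subset\mathcal A_2$, (4) gives
$$\tau\big(x^\dagger(K\star x)\big)=\tau\big([h_0,x_1]^\dagger[h_0,x_1]\big)>0 .$$
Thus $K$ has an inverse $K^{-1}$ in $(\mathcal T_2,\star)$. The map
$$L^+y=K^{-1}\star E_L[h_0,y]$$
obeys $L^+L=1-\Pi_L$, and acts only on the first two strands of $y$. In particular $L$ is injective on $\mathcal T_n$ in every sector. So is $R$, by the mirror argument, and $\Lambda_m\ne0$.

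This inverse allows equations to be shortened. For $n\ge3$ and $v,w\in\mathcal T_n$,
$$(L+R)w=Lv\quad\Longrightarrow\quad w=Lw',\quad(L+R)w'=v\quad\text{for some }w'\in\mathcal T_{n-1}. \tag{7}$$

To prove (7), set $w'=L^+w$, which lies in $\mathcal T_{n-1}$. Because $n\geq3$, the maps $L^+$ and $R$ act on different strands of $w$. Applying $L^+$ to $Rw=L(v-w)$ therefore gives $Rw'=v-w$. Then $Rw=LRw'=RLw'$, and injectivity of $R$ gives $w=Lw'$. Finally, $(L+R)w'=w+(v-w)=v$.

### 4.2 The leading part of a conserved current

By (6), the leading part of a conserved current of range $m$ is annihilated by $L+R$. Repeated use of (7) with $v=0$ shows that it equals $L^{m-2}q$, where $q\in\mathcal T_2$ obeys
$$[h_0,q_1]+[h_1,q_0]=0. \tag{8}$$
I solve this linear equation separately under the two assumptions.

**Prime $\rho$, trivial sector.** Convolving (8) on the left with any $g\in\mathcal T_2$ gives
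$$[(g\star h)_0,q_1]=[(g\star q)_0,h_1].$$
By primality, $g\star h=0$ implies $g\star q=0$. Likewise $h\star g=0$ implies $q\star g=0$, which in a semisimple algebra means that $q\in\mathcal T_2\star h$. The rule $g\star h\mapsto g\star q$ is therefore a well-defined linear map from $\mathcal T_2\star h$ to itself. Let $y\ne0$ be an eigenvector, with eigenvalue $\alpha$. Then $[y_0,(q-\alpha h)_1]=0$, so $q=\alpha h$.

**Full rank, any sector.** Let $g$ be the inverse of $h$ in $(\mathcal T_2,\star)$, and set $a=q\star g$ and $b=g\star q$. Note that $E_Lb=E_Rb=0$. Convolving (8) with $g$ on both sides replaces $h$ by $e$:
$$[e_0,a_1]+[e_1,b_0]=0 .$$

Let $p=1-e/d$ and $\lambda=d-1/d\ne0$, so that $pe=ep=0$ and $e_1p_0e_1=\lambda e_1$. Multiplying by $p_0$ on both sides removes $a$, leaving
$$(pb)_0\,e_1\,p_0=p_0\,e_1\,(bp)_0. \tag{9}$$
Multiply (9) on the right by $e_1$, use (2), and cancel $e_1$. The result is $pb=p\kappa_0$, where $\kappa=(d/\lambda)E_R(bp)\in\mathcal M_1$. Substituting this into (9) and multiplying on the left by $e_1$ gives $bp=\kappa_0p$.

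It follows that $b-\kappa_0=e(b-\kappa_0)e/d^2$, which has the form $\beta_0e$ for some $\beta\in\mathcal M_0$. The condition $E_Rb=0$ then gives $\kappa=-\beta_0/d$, so
$$b=\beta_0\bar e .$$

Next I show that $\beta$ can be moved freely along the chain. By (5), $E_L(\beta_0e)=\mu^{-2}\beta_1/d$. The condition $E_Lb=0$ therefore says that $\beta_1=\gamma_0$, where $\gamma=\mu^2E_L(\beta\otimes1)\in\mathcal M_0$. Shifting gives $\beta_2=\gamma_1$. Multiplying by $e_0$, using (5), and cancelling $e_0$ gives $\gamma_1=\mu^2\beta_0$.

Thus $\beta_0=\mu^{-2}\beta_2$ can be placed to the right of both strands of $b$, where convolution on the left does not affect it. Hence
$$q=h\star b=\beta_0h .$$
Equation (8) now reads $(\gamma-\beta)\otimes[h_0,h_1]=0$, so $\gamma=\beta$. In other words $\beta$ is **constant**, meaning that $\beta_1=\beta_0$. If $\beta\ne0$, then also $\mu^2=1$.

A conserved current of range $m$ therefore has leading part $\beta_0\Lambda_m$, with $\beta$ a non-zero constant. Consider the map
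$$x\mapsto \frac{x\,(\beta^\dagger\otimes1)}{\beta\beta^\dagger}$$
from $\mathcal M_n$ to $\mathcal A_n$. It commutes with multiplication by fusion diagrams. It also commutes with adding strands, because $\beta$ is constant, $c$ is unitary and $|\mu|=1$. It thus sends the current to a charge $Q$ with leading part $\Lambda_m$. Subtracting $\beta_0Q$ leaves a conserved current of smaller range, and induction completes the proof of the following.

> **Theorem 1.** In a non-degenerate chain, a charge of range $m\geq2$ has leading part proportional to $\Lambda_m$. If $h$ has full rank, then in every sector each conserved current is equivalent to a sum of charges multiplied by constants, plus a conserved one-strand current.

A simple defect $Z$ with non-trivial twist has $\mathrm{Hom}_{\mathcal C}(Z,1)=0$ [19], and so has no constants. For full-rank $h$, every conserved current of fractional spin therefore lives on a single strand.

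### 4.3 The next order

Now take a charge $\Lambda_m+q'$, with $m\ge3$ and $q'\in\mathcal A_{m-1}$. The two lengthening terms in $D\Lambda_m$ cancel under $\simeq$, so
$$D\Lambda_m\simeq\sum_{i=0}^{m-2}[h_i,\Lambda_m]. \tag{10}$$
Write $S=-R$, and split $r=u+v$ with
$$u=[h_0,[h_0,h_1]],\qquad v=[h_1,[h_0,h_1]].$$

The term $i=0$ in (10) is $S^{m-3}u$, and the term $i=m-2$ is $L^{m-3}v$. Each remaining term is $L^{i-1}S^{m-i-3}[h_1,\Lambda_4]$, because $h_i$ commutes with all but its neighbours. Commuting the identity $[h_0,h_2]=0$ twice with $h_1$ gives
$$[h_1,\Lambda_4]=\tfrac12(Lu+Sv).$$

On leading parts, $S$ may be replaced by $L$ modulo $(L+R)\mathcal T_{m-1}$. The two end terms then contribute one copy of $r$, and each of the $m-3$ others contributes half a copy:
$$\langle D\Lambda_m\rangle_m\in\frac{m-1}{2}\,L^{m-3}\langle r\rangle_3+(L+R)\mathcal T_{m-1}.$$
By (6), $\langle Dq'\rangle_m$ also lies in $(L+R)\mathcal T_{m-1}$. Conservation therefore requires $L^{m-3}\langle r\rangle_3\in(L+R)\mathcal T_{m-1}$. Applying (7) a total of $m-3$ times gives $\langle r\rangle_3\in(L+R)\mathcal T_2$.

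Since $\tau(r)=0$, one has $r=\langle r\rangle_3+\Pi_Lr+\Pi_Rr$. This yields the central relation.

> **Theorem 2.** If a non-degenerate chain has a charge of any range $m\ge3$, then for some $w\in\mathcal T_2$,
> $$\boxed{\ r=[h_0,w_1]+[h_1,w_0]+X_1-Y_0,\qquad X=E_Lr,\quad Y=-E_Rr.\ } \tag{11}$$

### 4.4 The dichotomy

Suppose now that $\mathcal C$ is braided and $\rho\otimes\rho$ is multiplicity-free, so that $\mathcal A_2$ is commutative. Let $\sigma\in\mathcal A_2$ be the braiding, and let $\Delta=\sigma_0\sigma_1\sigma_0$ be the half twist of three strands. Naturality of the braiding and commutativity of $\mathcal A_2$ give
$$\Delta x_0\Delta^{-1}=x_1,\qquad \Delta x_1\Delta^{-1}=x_0\qquad(x\in\mathcal A_2).$$
Conjugation by $\Delta$ reverses the sign of $r$ and preserves the sum of the two commutators in (11). Subtracting the conjugated equation from (11) gives
$$2r=(X+Y)_1-(X+Y)_0,$$
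which is Reshetikhin's condition (1).

For the converse I follow [6], checking that no tensor product is needed. This part does not use braiding.

**Formal sums.** A sum $Q=\sum_jq_j$ acts on local operators as a derivation, and such derivations obey the Jacobi identity. The derivation determines $q$ up to $\simeq$ and scalars. Indeed, if $q$ has range $m\geq2$, tracing $[h_0,Q]$ down to the strands $0,\dots,m$ and taking the leading part gives $L\langle q\rangle_m\neq0$.

The spaces $\mathcal T_n$ on different intervals are orthogonal with respect to $\tau$, as one sees by tracing out a protruding end strand. Hence $(x,y)=\sum_j\tau(x^\dagger y_j)$ is a positive-definite inner product on traceless operators modulo $\simeq$. The map $D$ is Hermitian for it.

**The boost.** Let $B=\sum_jj\,h_j$. If $Dq=y_0-y_1$, summation by parts shows that $[B,Q]$ is again translation invariant, with density
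$$q'=\sum_jj\,[h_j,q]+y .$$
In particular $Q_3=[B,H]$ has density $-\Lambda_3$, which is conserved by (1) and (10).

For any charge $Q$, the Jacobi identity gives $[H,[B,Q]]=-[Q_3,Q]$, and this commutes with $H$. Thus $D^2q'\simeq0$, and hermiticity gives $Dq'\simeq0$. Starting from $Q_2=H$, every $Q_{m+1}=[B,Q_m]$ is therefore a charge. These charges commute by induction on $a+b$, since $[Q_a,Q_b]=0$ implies $[Q_{a+1},Q_b]=-[Q_a,Q_{b+1}]$.

If $q$ has leading part $\Lambda_m$, then three terms contribute to $\langle q'\rangle_{m+1}$. The terms $j=-1$, $j=m-1$ and $y$ give $\Lambda_{m+1}$ times $-1$, $-(m-1)$ and $+1$ respectively. Their sum is non-zero, so $Q_m$ has range exactly $m$. By Theorem 1, the $Q_m$ and the identity span all charges.

> **Theorem 3.** If a non-degenerate chain obeys (1), it has commuting charges $Q_m$ of every range $m\ge2$, and these span all charges together with the identity. If it does not obey (1), and $\mathcal C$ is braided with $\rho\otimes\rho$ multiplicity-free, then every charge is a combination of $H$ and the identity.

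## 5 Chains with and without conservation laws

### 5.1 A test for projectors

Suppose $\rho$ is real and $\rho\otimes\rho$ is a multiplicity-free sum of self-dual objects. Suppose also that it contains $\rho$, with a rotation-invariant trivalent vertex. Let $P$ be the projector onto $\rho$, and $\tilde P$ its quarter turn. Let $t$ be the value of a triangle, with the vertex normalised so that a bubble has value 1. In terms of the unnormalised trace,
$$E_LP=\tfrac1d,\qquad\operatorname{tr}\tilde P=0,\qquad\operatorname{tr}\tilde P^2=d,\qquad\operatorname{tr}(P\tilde P)=dt .$$
I claim that for $h=P-1/d$ and $t\ne0$, the relation (11) requires
$$(d+1)\,t^2=1. \tag{12}$$
The proof computes $X$ in two ways, starting from $r=2(P_1P_0P_1-P_0P_1P_0)$.

First restrict (11) to $\mathrm{Hom}(\rho,\rho^{\otimes3})$. Bending one leg identifies this space with $\mathcal A_2$, which has an orthonormal basis of normalised projectors onto the channels $\phi$. In this basis $x_0$ is diagonal and $x_1=Fx_0F$, where $F$ is the quarter turn. The matrix $F$ is unitary and preserves Hermitian operators. It squares to the identity because the channels are self-dual. It is thus real and symmetric, with $F_{\phi1}=\sqrt{d_\phi}/d$ and $F_{\rho\rho}=t$.

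Here $P_0$ and $P_1$ have rank one, so $r=2t^2(P_1-P_0)$. The commutators in (11) are antisymmetric matrices, while the other terms are symmetric. Hence
$$(X-2t^2P)_1=(Y-2t^2P)_0$$
on this space. This diagonal matrix has the eigenvector $(F_{\phi1})_\phi$, none of whose entries vanishes, so it is a scalar. Thus $X=2t^2P+\text{const}$, and $\operatorname{tr}(X\tilde P)=2dt^3$.

On the other hand, $X=E_Lr=2P/d-2E_L(P_0P_1P_0)$. Removing two triangles reduces $\operatorname{tr}(P_0P_1P_0\tilde P_1)$ to $t^2\operatorname{tr}(P\tilde P)=dt^3$. Therefore $\operatorname{tr}(X\tilde P)=2t-2t^3$. Equating the two expressions gives (12).

### 5.2 Braided chains

**Any spin in $su(2)_k$.** Let $\rho$ have spin $s$, with $0<s<k/2$. I show that $\rho$ is prime whenever $4s\neq k$.

Let $\Omega$ be a spin-$\frac12$ loop encircling two strands of spins $a$ and $b$. Its eigenvalue in the fusion channel $l$ is
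$$\omega_l=2\cos\frac{(2l+1)\pi}{k+2}.$$
Fusing the two arcs that run between the strands shows that $\Omega$ is the scalar $\omega_a\omega_b/\omega_0$ plus a multiple of the exchange of a spin-1 line. Take $a=l=s$ and $b=j$, where $j\ge1$ occurs in $\rho\otimes\rho$. The exchange term then has eigenvalue $\omega_s(1-\omega_j/\omega_0)$, which is non-zero for $4s\ne k$. This eigenvalue is proportional to the tetrahedral symbol
$$\begin{Bmatrix}j&j&1\\ s&s&s\end{Bmatrix},$$
which therefore does not vanish.

Now fix a non-zero $x\in\mathcal T_2$, and let $\mathcal N$ consist of the $y\in\mathcal A_2$ with $[y_0,x_1]=0$. It is a unital subalgebra, and by (3) an ideal under convolution. The minimal ideals of $(\mathcal T_2,\star)$ are spanned by the operators $U_j$ that exchange spin $j\geq1$. If $\mathcal N$ contains a non-scalar, it thus contains some $U_j$, and so also $U_j^2$.

The coefficient of $U_1$ in $U_j^2$ is a non-zero multiple of the square of the symbol above. Hence $U_1\in\mathcal N$, and so $\Omega\in\mathcal N$ for $a=b=s$. The eigenvalues of $\Omega$ are distinct, so it generates $\mathcal A_2$. Then $e\in\mathcal N$, contradicting (4) for $h=\bar e$.

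The dichotomy therefore holds for *every* interaction when $s\ne k/4$. For $s=k/4$ it holds for those of full rank.

**Spin one.** For $k\ge5$ the general interaction is $h=aP+be$ up to a scalar. Here
$$d=1+2\cos\frac{2\pi}{k+2}\in(2,3),\qquad t=\frac{d-2}{d-1},$$
with the value of $t$ as in [20]. Condition (1) is a set of homogeneous cubic equations in $a,b$. These do not vanish identically: at $b=0$, (12) would require $(d-3)(d^2-d-1)=0$. There are thus at most three solutions for $a:b$.

Three are known [12]. They are the Temperley-Lieb chain and the two chains coming from the fused and Izergin-Korepin solutions of the Yang-Baxter equation [21]. Differentiating the weights, as listed for example in [17], places them at
$$a=0,\qquad\frac ba=\frac2{d-1},\qquad\frac ba=\frac{d-3}{(d-1)(d-2)}.$$
These are distinct. At every other coupling, the only charges are combinations of $H$ and the identity.

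### 5.3 Chains without braiding

**Temperley-Lieb chains.** In any category, $h=\bar e$ has full rank and obeys $r=2(e_1-e_0)$. Theorems 1 and 3 show that the boost charges, their multiples by constants, and the one-strand currents exhaust the conservation laws in every sector.

**The Haagerup chain.** The chain of [14] has $h=\pm(P-1/d)$ in the category $\mathcal H_3$, where
$$\rho\otimes\rho=1\oplus\rho\oplus\alpha\rho\oplus\alpha^2\rho .$$
All four channels are self-dual, and the last three have dimension $d$. The category is generated by a rotation-invariant trivalent vertex, with [20]
$$d=\frac{3+\sqrt{13}}2,\qquad t=\frac{2-\sqrt{13}}3 .$$

The eigenvalues of $\tilde P$ in the four channels are $1,t,x_+,x_-$. The interaction has full rank if the last three are non-zero. The values of $\operatorname{tr}\tilde P$ and $\operatorname{tr}\tilde P^2$ give
$$x_++x_-=-t-\frac1d,\qquad x_+^2+x_-^2=1-t^2-\frac1d ,$$
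so $x_+x_-=t/3\ne0$. The rank is therefore full. However,
$$(d+1)\,t^2=\frac{11-\sqrt{13}}6\neq1 .$$
By (12) and Theorem 2, there is no charge of range three or more.

Theorem 1 extends this conclusion to all sectors. For operators in the height basis, a constant is a function $f$ of one height with $\mu f(y)=f(x)$ for all adjacent heights $x,y$. The adjacency graph is connected and has a loop, so a non-zero constant has $\mu=1$ and is a number. *Every conserved sum of local operators in the Haagerup chain, at any momentum, is thus a multiple of $H$ plus a sum of functions of two neighbouring heights.* Any conserved current of fractional spin lives on a single strand.

## 6 Conclusions

For the braided chains of Theorem 3, solving one cubic equation on three strands determines all the local charges. No such chain has a finite, non-zero number of higher charges. A complete solution of (1), of the kind sought in [13], is therefore a complete list of the chains with higher charges.

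Several questions remain open. Without braiding, or with fusion multiplicities, I have proved only that (11) is necessary. The term involving $w$ is expected for solutions of the Yang-Baxter equation that are not of difference form, and I have not shown that (11) suffices in that case.

For prime $\rho$ and interactions of lower rank, the results concern only charges that respect the topological symmetry. The one-strand currents are not classified here, although finding them in a given sector is a finite linear problem. Finally, all the arguments start from the longest term in a current, and so do not apply to quasi-local charges.

## References

1. P. P. Kulish and E. K. Sklyanin, Lect. Notes Phys. **151**, 61 (1982).
2. M. G. Tetel'man, Sov. Phys. JETP **55**, 306 (1982).
3. M. P. Grabowski and P. Mathieu, *Integrability test for spin chains*, arXiv:hep-th/9412039.
4. N. Shiraishi, EPL **128**, 17002 (2019).
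5. A. Hokkyo, *Rigorous test for quantum integrability and nonintegrability*, arXiv:2501.18400.
6. A. Hokkyo, *Integrability from a single conservation law in quantum spin chains*, arXiv:2508.20713.
7. N. Shiraishi and M. Sanatani, *Dichotomy theorem separating complete integrability and non-integrability of isotropic spin chains*, arXiv:2504.14315.
8. M. Sanatani, N. Shiraishi and F. Ishii, *A simple necessary and sufficient condition for Yang-Baxter integrability*, arXiv:2607.29660.
9. H. K. Park and S. Lee, *Graph theoretical proof of nonintegrability in quantum many-body systems: application to the PXP model*, arXiv:2403.02335.
10. A. Feiguin et al., Phys. Rev. Lett. **98**, 160409 (2007).
11. C. Gils et al., Phys. Rev. B **87**, 235120 (2013).
12. E. Vernier, J. L. Jacobsen and H. Saleur, SciPost Phys. **2**, 004 (2017).
13. M. Blakeney, L. Corcoran and M. de Leeuw, *Constrained integrability and anyonic chains*, arXiv:2605.28946.
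14. T.-C. Huang, Y.-H. Lin, K. Ohmori, Y. Tachikawa and M. Tezuka, *Numerical evidence for a Haagerup conformal field theory*, arXiv:2110.03008.
15. L. Corcoran and M. de Leeuw, *Integrable and critical Haagerup spin chains*, arXiv:2410.16356.
16. D. Bernard and G. Felder, Nucl. Phys. B **365**, 98 (1991).
17. P. Fendley, *Integrability and braided tensor categories*, arXiv:2008.02292.
18. V. F. R. Jones, *Planar algebras, I*, arXiv:math/9909027; Z. Liu, Trans. Amer. Math. Soc. **368**, 8303 (2016).
19. M. Müger, J. Pure Appl. Algebra **180**, 159 (2003).
20. S. Morrison, E. Peters and N. Snyder, *Categories generated by a trivalent vertex*, Selecta Math. **23**, 817 (2017).
21. E. Date, M. Jimbo, A. Kuniba, T. Miwa and M. Okado, Nucl. Phys. B **290**, 231 (1987); A. Kuniba, Nucl. Phys. B **355**, 801 (1991).
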